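# The exact rate of the approximate randomization test for the high-dimensional Behrens–Fisher problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proved that their sign-flip calibration of the Chen–Qin statistic has asymptotically correct level under arbitrary covariances. We determine the rate. For identically distributed observations within groups, the level error is $O(\min(n_1,n_2)^{-1/2})$, uniformly in the dimension and the covariance matrices, and this order is attained. The bound extends to non-identically distributed observations, to the randomization distribution and to the power. Our moment condition is weaker than theirs. The main tool is a Berry–Esseen theorem for quadratic forms that holds away from the lower edge of the distribution and requires no condition on the rank or decay of the spectrum.

## 1. Setting and results

Let $X_{k,i}=\mu_k+Y_{k,i}\in\mathbb R^p$, for $k=1,2$ and $1\le i\le n_k$, be independent, with $n_k\ge4$, $EY_{k,i}=0$ and $\operatorname{Cov}Y_{k,i}=\Sigma_{k,i}$. The null hypothesis is $\mu:=\mu_1-\mu_2=0$. The Chen–Qin statistic is
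$$T=\sum_{k=1}^2\frac{\sum_{i\ne j}\langle X_{k,i},X_{k,j}\rangle}{n_k(n_k-1)}-\frac{2\sum_{i,j}\langle X_{1,i},X_{2,j}\rangle}{n_1n_2}.$$

Put $m_k=\lfloor n_k/2\rfloor$ and $\tilde X_{k,i}=(X_{k,2i}-X_{k,2i-1})/2$ for $i\le m_k$. Let $\hat T$ be the same statistic computed from the two samples $\sigma_{k,i}\tilde X_{k,i}$, where the $\sigma_{k,i}$ are independent random signs. Let $\hat F$ be its distribution function given the data. The test of Wang and Xu [1] rejects when $T>\hat q_\alpha:=\hat F^{-1}(1-\alpha)$.

Let $\Psi=\sum_{k,i}n_k^{-2}\Sigma_{k,i}\ne0$ and $Z\sim N(0,\Psi)$, and define
$$G_{\Psi,\mu}(t)=P(|Z+\mu|^2-\operatorname{tr}\Psi\le t),\qquad G=G_{\Psi,0},\qquad q_\alpha=G^{-1}(1-\alpha),$$
$$\delta^2=\|\Psi\|_F^{-2}\sum_{k,i}n_k^{-4}\|\Sigma_{k,i}\|_F^2 .$$
Here $|\cdot|$ is the Euclidean norm, $\|\cdot\|_F$ the Frobenius norm and $\|\cdot\|_r$ the $L^r$ norm. If the covariances are constant within each group, then $\delta\le n^{-1/2}$, where $n=\min(n_1,n_2)$.

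### Previous results

Wang and Xu assume that $E(Y^\top BY)^2\le\tau(EY^\top BY)^2$ for every $Y=Y_{k,i}$ and every $B\succeq0$, together with conditions that imply $\delta\to0$. They show that $\hat F$ and the null law of $T$ both approach $G$, so that the level tends to $\alpha$. They find the limiting power when $\mu^\top\Psi\mu=o(\|\Psi\|_F^2)$. They give no rates.

The best related rates that I know are as follows.

* For approximating a U-statistic by a Gaussian quadratic form, the Kolmogorov bound without eigenvalue conditions is $n^{-1/14}$ [2, 3]. There is an eigenvalue-dependent bound $n^{-1/12}$ [4]. Under third moments, errors of order $n^{-1/12}$ occur [5]. See [6] for a recent account.
* Bentkus and Götze [7] obtain $O(n^{-1})$. They need nine nonzero eigenvalues, and their constants depend on the spectrum.
* Cai and Hu [8] treat degenerate U-statistics and their maxima under bounds on all moments. They obtain $n^{-1/8}$ up to logarithms in Lévy distance. Under two-sided eigenvalue decay conditions, they obtain the same order for distribution functions away from the lower edge.
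* For the Behrens–Fisher problem, P. Wang [9] gives a different calibration that is exact for Gaussian data. For non-Gaussian data, its Kolmogorov error bound is $n^{-1/42}$. That paper also identifies the noncentral limiting power.

### New results

Let $(Y'_{k,i})$ be an independent copy of $(Y_{k,i})$. We assume, for all indices,
$$\|\langle Y_{k,i},Y'_{l,j}\rangle\|_4\le\kappa\,\|\langle Y_{k,i},Y'_{l,j}\rangle\|_2. \tag{M}$$
For the power we also assume
$$\|\langle \mu,Y_{k,i}\rangle\|_4\le\kappa\,\|\langle\mu,Y_{k,i}\rangle\|_2. \tag{M$'$}$$

The moment assumption of [1] implies both, with $\kappa=\sqrt\tau$. Condition (M) is strictly weaker. For example, let $Y=(\sigma,\eta)$, where $\sigma$ is a random sign and $\eta\in\{0,\pm1\}$ is independent and symmetric. Then (M) holds with $\kappa=2$, whereas $\tau\ge1/P(\eta\ne0)$.

**Theorem 1.** Assume (M). Let $0<\beta<1/2$ and $\alpha\in[\beta,1-\beta]$. There is a constant $C$, depending only on $\kappa$ and $\beta$, such that the following hold.

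(a) If $\mu=0$, then $|P(T\le t)-G(t)|\le C\delta$ whenever $G(t)\ge\beta$.

(b) For every $\mu$, $\;E\sup_{t:\,\beta\le G(t)\le1-\beta}|\hat F(t)-G(t)|\le C\delta$.

(c) If $\mu=0$, then
$$|P(T>\hat q_\alpha)-\alpha|\le C\delta .$$

(d) Let $\mu$ be any vector satisfying (M′), and put $\pi=1-G_{\Psi,\mu}(q_\alpha)$. If $\pi\le1-\beta$, then $|P(T>\hat q_\alpha)-\pi|\le C\delta$. Otherwise $P(T>\hat q_\alpha)\ge1-\beta-C\delta$.

Letting $\delta\to0$ and then $\beta\to0$ recovers the conclusions of [1] for this test, and extends the power approximation to all alternatives. The next theorem shows that the order $\delta$ is optimal at every level.

**Theorem 2.** Let $p=1$ and $n_1=n_2=n$, with $n$ a multiple of 4. Let the $X_{1,i}$ be independent random signs and let $X_{2,i}=0$, so that $\kappa=1$ and $\delta=n^{-1/2}$. Fix $\alpha\in(0,1)$. Let $z$ be the upper $\alpha/2$ standard normal quantile and $\phi$ the standard normal density. Then
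$$P(T>\hat q_\alpha)=\alpha-\frac{4\phi(z)}{\sqrt n}\sum_{k\ge1}\frac{\sin(\pi kz\sqrt n)}{\pi k}\,e^{-\pi^2k^2z^2/4}+o(n^{-1/2}).$$
In particular, $\limsup_n\sqrt n\,|P(T>\hat q_\alpha)-\alpha|>0$. Moreover, $E\sup_{t\in\mathbb R}|\hat F(t)-G(t)|\ge cn^{-1/4}$ for large $n$, so Theorem 1(b) fails on the whole line.

The method also applies to degenerate U-statistics.

**Theorem 3.** Let $X_1,\dots,X_n$ be i.i.d. Let $h$ be a symmetric degenerate kernel whose integral operator has eigenvalues $\lambda_k\ge0$, and suppose $0<\|h\|_4\le\kappa\|h\|_2<\infty$. For independent standard normal $g_k$,
$$\Big|P\Big(\frac1n\sum_{i\ne j}h(X_i,X_j)\le t\Big)-P\Big(\sum_k\lambda_k(g_k^2-1)\le t\Big)\Big|\le\frac{C(\kappa,\beta)}{\sqrt n}$$
whenever the second probability is at least $\beta>0$.

The constants are not explicit, and I do not determine the optimal rate on the whole line.

**Method.** Away from the lower edge, a nearly positive quadratic form rarely has a small gradient. This allows repeated approximate integration by parts, modelled on the localized integration by parts of Malliavin calculus. As a result, an indicator can be smoothed at the coarse scale $\delta^{1/32}$ at a cost of only $O(\delta)$. The remainder in the integration by parts is handled by the monotonicity device of Shao and Zhang [10]. Proposition 6(ii) is a quadratic analogue of the randomized concentration inequality of Chen and Shao [11]. Lindeberg replacement is used as in [1, 3].

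## 2. Standard tools

**(F1)** If random vectors $Z_j$ are independent and centred conditionally on some σ-field, then $\|\sum_j Z_j\|_4^2\le2\sum_j\|Z_j\|_4^2$. This follows by expanding the fourth power.

**(F2)** Let $Q$ be a polynomial of degree at most two in a Gaussian vector. Hypercontractivity gives $\|Q\|_r\le C_r\|Q\|_2$. The Carbery–Wright inequality [12] gives $P(|Q-t|\le s)\le C(s/\operatorname{sd}Q)^{1/2}$. With Chebyshev's inequality, this gives, for any random variable $Q'$,
$$\sup_t|P(Q'\le t)-P(Q\le t)|\le C(\|Q'-Q\|_2/\operatorname{sd}Q)^{2/5}.$$

**(F3)** Let $F$ and $F_i$ be functions of independent variables, where $F_i$ does not depend on the $i$th variable. For $r\in\{3/2,2\}$,
$$\|F-EF\|_r\le C\Big\|\Big(\sum_i(F-F_i)^2\Big)^{1/2}\Big\|_r .$$
Indeed, the martingale differences of $F$ are $E[F-F_i\mid\mathcal F_i]-E[F-F_i\mid\mathcal F_{i-1}]$. Apply Burkholder's inequality and then Stein's inequality [13], which states that $\|(\sum_i E[V_i\mid\mathcal F_i]^2)^{1/2}\|_r\le C_r\|(\sum_i V_i^2)^{1/2}\|_r$ for any filtration and $1<r<\infty$.

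Derivatives are always measured in operator norm, so bounds on them do not involve the dimension.

## 3. Quadratic forms

### 3.1 Regular forms

Let $x=(x_1,\dots,x_N)$ have independent centred blocks $x_i\in\mathbb R^{d_i}$ with identity covariances. Let $g$ be an independent standard Gaussian vector with the same block structure. A *form* is
$$W=\langle x,Ax\rangle+2\langle b,x\rangle+c,$$
where $A$ is symmetric and its diagonal blocks vanish. Put
$$r_{ij}=\|\langle x_i,A_{ij}x_j\rangle\|_4,\qquad r_i^2=\|\langle b_i,x_i\rangle\|_4^2+\sum_{j\ne i}r_{ij}^2 .$$
In this section $\delta>0$ is a free parameter. We call $W$ *$(K,\delta)$-regular* if:

* **(R1)** $\sum_i r_i^2\le K$ and $\sum_i r_i^4\le K\delta^2$, and hence $\sum_i r_i^3\le K\delta$;
* **(R2)** $\operatorname{Var}W\ge1/K$ and $P(W(g)\le0)\ge1/K$;
* **(R3)** $A\succeq-K\delta^{1/4}I$.

Throughout this section $W$ is $(K,\delta)$-regular, and constants depend only on $K$.

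A *hybrid* is obtained by replacing some of the $x_i$ by $g_i$. Since $E\langle g_i,v\rangle^4\le3E\langle x_i,v\rangle^4$, the form remains $(9K,\delta)$-regular under every hybrid. The $L^2$ norm of a form is the same under all hybrids. By (F2), condition (R2) survives, with $2K$ in place of $K$, when $W$ is changed by a form of sufficiently small $L^2$ norm.

Define
$$y=Ax+b,\qquad L=\langle x,y\rangle,\qquad U=(W,L,y).$$
The block $y_i$ does not depend on $x_i$. The vector $U$ is affine in $x_i$, with linear part
$$u_i=\big(2\langle x_i,y_i\rangle,\ \langle x_i,2y_i-b_i\rangle,\ A_{\cdot i}x_i\big).$$
We have $\|u_i\|_4\le Cr_i$. For the first two components this follows from (F1). For the third, use $|A_{\cdot i}x_i|^2=\sum_{j\ne i}E[\langle x_j,A_{ji}x_i\rangle^2\mid x_i]$. Also $\|A\|_F^2+|b|^2\le K$.

Suppose that the third derivative of $\Phi$ is bounded by $\Lambda$ and vanishes outside a set $S$. Replace the blocks one at a time. The Taylor terms of order at most two cancel, and Hölder's inequality applied to the remainders gives
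$$|E\Phi(U(x))-E\Phi(U(g))|\le C\Lambda\delta\,\max_{z,i}P\big([U(z)-u_i(z),\,U(z)]\cap S\ne\emptyset\big)^{1/4}. \tag{1}$$
Here $z$ ranges over hybrids and the brackets denote a line segment. The same bound holds with any hybrid in place of $x$.

### 3.2 The gradient is rarely small

By (F2), we can fix $a=a(K)>0$ such that $P(W(g)\le-5a)\ge1/(2K)$. In the space of triples $(w,l,y)$, define
$$\mathcal B_\gamma=\{|y|\le\gamma,\ w\ge-a-\gamma\}\cup\{l^2+|y|^2\ge\gamma^{-2}\}.$$
Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For $\gamma\le1$ put
$$\chi_\gamma=\big[1-\theta(|y|/\gamma)\,\theta(-(w+a)/\gamma)\big]\,\theta\big(2\gamma(l^2+|y|^2)^{1/2}\big).$$
Then $\chi_\gamma=0$ on $\mathcal B_\gamma$, $\chi_\gamma=1$ outside $\mathcal B_{2\gamma}$, and $\|\chi_\gamma\|_{C^k}\le C_k\gamma^{-k}$.

**Lemma 4.** For each $\nu\ge15$ and all $\gamma\ge\delta^{1/\nu}$, we have $P(U\in\mathcal B_\gamma)\le C_\nu\gamma^\nu$.

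*Proof.* We may assume that $\gamma$ is small. Then (R3) gives $A\succeq-\gamma I$.

*Gaussian case.* The variables $L$ and $|y|^2$ have bounded $L^2$ norms, so (F2) handles the second part of $\mathcal B_\gamma$. For the first part, use an eigenbasis of $A$, with coordinates $y_k=\lambda_kg_k+b_k$. Let $\sum'$ run over $|\lambda_k|\le\gamma$. For some constant $c_0$,
$$W=\sum_{\lambda_k>\gamma}\frac{y_k^2}{\lambda_k}+R+c_0,\qquad R=\sum\nolimits'\big(\lambda_k(g_k^2-1)+2b_kg_k\big).$$
Put $s^2=\sum'(\lambda_k^2+b_k^2)$.

Suppose $s^2\ge\gamma$. The variable $\sum'y_k^2$ has mean $s^2$ and variance at most $4\gamma^2s^2$. By (F2),
$$P(|y|\le\gamma)\le P\Big(\sum\nolimits'y_k^2\le s^2/2\Big)\le C(\gamma/s)^{2\nu}\le C\gamma^\nu .$$

Suppose $s^2<\gamma$, so that $\|R\|_2^2\le4\gamma$. Since $W\ge R+c_0$, the choice of $a$ and Chebyshev's inequality force $c_0\le-4a$. On the event $\{|y|\le\gamma,\ W\ge-a-\gamma\}$ the first sum in $W$ is at most $\gamma$, so $R\ge3a-2\gamma\ge a$. By (F2) this has probability at most $C\gamma^\nu$.

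*General case.* Apply (1) to $\chi_\gamma$, bounding the maximum by 1. For every hybrid $z$ we obtain
$$P(U(z)\in\mathcal B_\gamma)\le C\gamma^\nu+C\delta\gamma^{-3}\le C\gamma^{\nu-3}.$$
If a segment in (1) meets $S=\mathcal B_{2\gamma}$, then $U(z)\in\mathcal B_{4\gamma}$ or $|u_i(z)|>2\gamma$. This has probability at most $C\gamma^{\nu-3}+C\delta^2\gamma^{-4}\le C\gamma^{12}$. A second application of (1) gives
$$P(U\in\mathcal B_\gamma)\le C\gamma^\nu+C\delta\gamma^{-3}\gamma^3\le C\gamma^\nu. \qquad∎$$

### 3.3 Integration by parts

Let $x^i$ be $x$ with $x_i$ replaced by an independent copy $x_i'$, and write $\partial_iF=F(x^i)-F(x)$. A function $D=D(x)$ is a *perturbation* if
$$\|D\|_{3/2}\le K\delta,\qquad\sum_i\|\partial_iD\|_{3/2}^2\le K^2\delta^2 .$$
If $D$ is a sum of functions of at most two blocks, its Hoeffding decomposition gives $\sum_i\|\partial_iD\|_2^2\le4\|D\|_2^2$. Such a $D$ is therefore a perturbation, after enlarging $K$, as soon as $\|D\|_2=O(\delta)$.

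**Lemma 5.** Let $\delta\le1$. There are random variables $\Theta_0,\dots,\Theta_{32}$ with
$$\|\Theta_k\|_3\le C,\qquad0\le\Theta_0\le1,\qquad P(\Theta_0\ne1,\ W\ge-a/2)\le C\delta$$
and the following property. Let $H$ be an antiderivative of $h$, with $\|H\|_\infty+\|h\|_\infty+\operatorname{TV}(h)\le1$, where TV denotes total variation. Then, for every perturbation $D$ and every $k<32$,
$$\big|E[h(W+D)\Theta_k]-E[H(W+D)\Theta_{k+1}]\big|\le C\delta .$$

*Proof.* Put $\Delta_i=\partial_iW=2\langle x_i'-x_i,y_i\rangle$. Define the vector field
$$v(w,l,y)=\big(2|y|^2,\ 2|y|^2-\langle b,y\rangle,\ Ay\big),$$
and let $\nabla_v$ denote differentiation along it.

*Step 1.* We claim that
$$\Big\|\sum_i\Delta_i\,\partial_iU-4v(U)\Big\|_2\le C\delta,\qquad\Big\|\sum_i\Delta_i|\Delta_i|\Big\|_2\le C\delta. \tag{2}$$
Let $E_i$ integrate over $(x_i,x_i')$. The vector $x_i'-x_i$ is symmetric with covariance $2I$. Hence $\sum_iE_i[\Delta_i\partial_iU]=4v(U)$ and $E_i[\Delta_i|\Delta_i|]=0$. Both sums in (2) thus have the form $\sum_iV_i$, with $E_iV_i=0$ and $\|V_i\|_2\le Cr_i^2$.

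For $j\ne i$, setting $x_j=0$ changes $\Delta_i$ and $\partial_iU$ by at most $Cr_{ij}$ in $L^4$. Therefore $\|(1-E_j)V_i\|_2\le Cr_ir_{ij}$. Since
$$E\langle V_i,V_j\rangle=E\langle(1-E_j)V_i,(1-E_i)V_j\rangle,$$
we obtain $\|\sum_iV_i\|_2^2\le C\sum_ir_i^4+C\sum_{i\ne j}r_i^2r_{ij}^2\le C\delta^2$.

*Step 2.* Let $\Phi$ have support $S$ and satisfy $\|\Phi\|_{C^2}\le1$. Put $\rho=P(U\in S)$. Below, $h$ and $H$ are evaluated at $W+D$, and $\Phi$ at $U$. We claim that
$$\big|E[2|y|^2h\Phi]-E[H\,(L\Phi-\nabla_v\Phi)]\big|\le C\delta\rho^{1/12}. \tag{3}$$
Write $\approx$ for equality up to $C\delta\rho^{1/12}$. Let $1_i$ indicate that $U(x)\in S$ or $U(x^i)\in S$, so that $E1_i\le2\rho$. By Hölder's inequality,
$$\sum_iE[|\partial_iU|^31_i]\approx0,\qquad\sum_iE[|\Delta_i||\partial_iD|1_i]\le C\rho^{1/12}\sum_ir_i\|\partial_iD\|_{3/2}\approx0. \tag{4}$$

Exchanging $x_i$ and $x_i'$ shows that $\sum_iE[\Delta_i\partial_iF]=-2\sum_iE[\Delta_iF]=4E[LF]$ for bounded $F=F(x)$. Hence
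$$4E[LH\Phi]=\sum_iE[\Delta_iH\,\partial_i\Phi]+\sum_iE[\Delta_i\Phi\,\partial_iH]+\sum_iE[\Delta_i\,\partial_iH\,\partial_i\Phi].$$

The last sum is $\approx0$ by (4), because $|\partial_iH|\le|\Delta_i|+|\partial_iD|$ and $|\partial_i\Phi|\le\min(2,|\partial_iU|)1_i$.

The first sum is $\approx4E[H\nabla_v\Phi]$ by (4) and (2), because $|\partial_i\Phi-\langle\nabla\Phi,\partial_iU\rangle|\le|\partial_iU|^21_i$.

For the middle sum, let $\bar h(w)$ be the total variation of $h$ on $(-\infty,w]$. This function is nondecreasing, and so
$$|\partial_iH-h\cdot(\Delta_i+\partial_iD)|\le(\Delta_i+\partial_iD)\,\partial_i\bar h,$$
with $\bar h$ evaluated at $W+D$. By (4) and (2), the linear term contributes $\approx8E[|y|^2h\Phi]$. The absolute contribution of the remainder is at most
$$\sum_iE\big[|\Delta_i||\Phi|(\Delta_i+\partial_iD)\partial_i\bar h\big]\approx\sum_iE\big[\Delta_i|\Delta_i|\,\partial_i(|\Phi|\bar h)\big]=-2E\Big[|\Phi|\bar h\sum_i\Delta_i|\Delta_i|\Big]\approx0 .$$
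The three steps use (4), exchangeability and (2), respectively. This proves (3).

*Step 3.* Take a smooth $\omega(w)\in[0,1]$ that vanishes for $w\le-a$ and equals 1 for $w\ge-a/2$. Put $\gamma_j=2^{-j}$, $\Phi_0=\omega\chi_1$, and $\Phi_j=\omega(\chi_{\gamma_j}-\chi_{\gamma_{j-1}})$ for $j\ge1$. On the support of $\Phi_j$ we have $\gamma_j\le|y|\le\gamma_j^{-1}$ and $|l|\le\gamma_j^{-1}$. For $j\ge1$ this support lies in $\mathcal B_{4\gamma_j}$.

Define the operator
$$\mathcal T\Phi=(l-\nabla_v)\Big(\frac{\Phi}{2|y|^2}\Big).$$
It does not enlarge supports. The field $v$ is a quadratic polynomial in $y$ with coefficients of bounded norm. By the Leibniz rule there is an absolute constant $\nu_0>0$ such that
$$\|\mathcal T^k\Phi_j\|_\infty+\big\|\mathcal T^k\Phi_j/|y|^2\big\|_{C^2}\le C\gamma_j^{-\nu_0}\qquad(k\le32).$$

Take $\nu=12(\nu_0+2)$, and choose $j_0$ with $\delta^{1/\nu}\le\gamma_{j_0}<2\delta^{1/\nu}$. Lemma 4 gives $P(U\in\operatorname{supp}\Phi_j)\le C\gamma_j^\nu$ for $j\le j_0$. Set
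$$\Theta_k=\sum_{j\le j_0}(\mathcal T^k\Phi_j)(U).$$
Then $\|\Theta_k\|_3\le C\sum_j\gamma_j^{\nu/3-\nu_0}\le C$. Since $\Theta_0=\omega(W)\chi_{\gamma_{j_0}}(U)$, Lemma 4 gives the assertions about $\Theta_0$. Finally, apply (3) to each $\mathcal T^k\Phi_j/(2|y|^2)$. The errors sum to at most $C\delta\sum_j\gamma_j^{\nu/12-\nu_0}\le C\delta$. ∎

### 3.4 Consequences

Fix $\varphi\in C_c^\infty(-1,1)$ with integral 1 and with vanishing moments of orders $1,\dots,32$. Put $f_\varepsilon(w)=\int_{w/\varepsilon}^\infty\varphi$.

**Proposition 6.**

(i) For all $\varepsilon>0$, $\;|P(W\le0)-Ef_\varepsilon(W)|\le C(\delta+\varepsilon^{32})$.

(ii) For every perturbation $D$, $\;|P(W+D\le0)-P(W\le0)|\le C\delta$.

*Proof.* We may assume $\delta\le1$ and $\varepsilon\le\min(1,a/2)$.

(i) Let $h_0=1_{(-\infty,0]}-f_\varepsilon$ and $h_{k+1}(w)=\int_{-\infty}^wh_k$. For $k\le32$, the moment conditions show that $h_k$ is supported in $[-\varepsilon,\varepsilon]$, with $\|h_k\|_\infty+\operatorname{TV}(h_k)\le C\varepsilon^k$. Applying Lemma 5 repeatedly gives
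$$Eh_0(W)=E[h_0(W)\Theta_0]+O(\delta)=E[h_{32}(W)\Theta_{32}]+O(\delta)=O(\varepsilon^{32}+\delta).$$

(ii) Let $h(w)=(1-w)1_{(0,1]}(w)$ and $H(w)=\int_{-\infty}^wh$. The function $1_{(0,\infty)}-h$ is 1-Lipschitz, so it suffices to compare $Eh(W+D)$ with $Eh(W)$. If $h(W+D)\ne0$, then $W\ge-a/2$ or $|D|>a/2$, and the latter event has probability $O(\delta)$. Lemma 5 therefore gives
$$Eh(W+D)=E[H(W+D)\Theta_1]+O(\delta).$$
The same holds with $D=0$. The two main terms differ by at most $\|D\|_{3/2}\|\Theta_1\|_3\le C\delta$. ∎

For an affine function $\ell=\ell_0+\sum_j\langle\ell_j,x_j\rangle$, define
$$[\ell]^2=\ell_0^2+\sum_j\|\langle\ell_j,x_j\rangle\|_4^2,\qquad\{\ell\}^2=\sum_j\|\langle\ell_j,x_j\rangle\|_4^4 .$$

**Lemma 7.** For $k\in\{2,3\}$ and $0<\varepsilon\le1$,
$$\big|E[f_\varepsilon^{(k)}(W)\ell^k]\big|\le C(1+\varepsilon^{-15}\delta)[\ell]^k+C\varepsilon^{-15}[\ell]^{k-2}\{\ell\}.$$

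*Proof.* By homogeneity assume $[\ell]=1$, so that $\|\ell\|_4\le C$. Put $\delta'=\delta+\{\ell\}$. There is $s_0=s_0(K)\in(0,1)$ such that $W+s\ell$ is $(C,\delta')$-regular for $|s|\le s_0$.

For $\eta<\eta_0:=(s_0/3)^{1/5}$, let $u(s)=E(f_\eta-f_{2\eta})(W+s\ell)$. Proposition 6(i) gives $|u|\le C(\delta'+\eta^{32})$ on $[-s_0,s_0]$. Direct differentiation gives $|u^{(k+1)}|\le C\eta^{-4}$. Comparing $u^{(k)}(0)$ with the $k$th difference quotient of step $\eta^5$ yields
$$|u^{(k)}(0)|\le C\eta^{-15}(\delta'+\eta^{32})+C\eta .$$
Sum this over the values $\eta=\varepsilon,2\varepsilon,4\varepsilon,\dots$ that lie below $\eta_0$. The sum is at most $C(1+\varepsilon^{-15}\delta')$. The term left over after telescoping is $E[f_\eta^{(k)}(W)\ell^k]$ with $\eta\ge\eta_0$, which is bounded. ∎

**Proposition 8.** If in addition $\sum_{i\ne j}r_{ij}^4\le K\delta^4$, then $|P(W(x)\le0)-P(W(g)\le0)|\le C\delta$.

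*Proof.* Assume that $\delta$ is small, and take $\varepsilon=\delta^{1/32}$. Let $z=(g_1,\dots,g_{i-1},0,x_{i+1},\dots,x_N)$, $W_i=W(z)$ and $\ell^i=2\langle x_i,y_i(z)\rangle$. Lindeberg replacement with a fourth-order remainder gives
$$Ef_\varepsilon(W(x))-Ef_\varepsilon(W(g))=\frac16\sum_iE[f_\varepsilon'''(W_i)(\ell^i)^3]+O(\varepsilon^{-4}\delta^2).$$

Deleting block $i$ changes the form by at most $Cr_i\le C\delta^{1/2}$ in $L^2$, and it preserves (R3). So $W_i$ is $(C,\delta)$-regular. Given $x_i$, the function $\ell^i$ is affine in the other blocks, and its conditional norms satisfy
$$E[\ell^i]^4\le Cr_i^4,\qquad E\{\ell^i\}^2\le C\sum_{j\ne i}r_{ij}^4 .$$
Apply Lemma 7 conditionally on $x_i$. The third-order sum is then bounded in absolute value by
$$C\sum_ir_i^3+C\varepsilon^{-15}\sum_ir_i\Big(\sum_{j\ne i}r_{ij}^4\Big)^{1/2}\le C\delta+C\varepsilon^{-15}\delta^2\le C\delta .$$
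Proposition 6(i), applied to $W(x)$ and to $W(g)$, completes the proof. ∎

## 4. Sums of random vectors

Let $\xi_i=B_ix_i$ have covariance $\Gamma_i$. Any independent centred vectors with finite second moments can be written in this way. In the next proposition, $\Psi=\sum_i\Gamma_i$ and
$$W=\sum_{i\ne j}\langle\xi_i,\xi_j\rangle+2\sum_i\langle\mu,\xi_i\rangle+|\mu|^2 .$$

**Proposition 9.** Suppose that $K^{-1}\le\|\Psi\|_F\le K$, $|\mu|\le K$, $\sum_i\|\Gamma_i\|_F^2\le K\delta^2$, and
$$\|\langle\xi_i,\xi_j\rangle\|_4^2\le K\operatorname{tr}(\Gamma_i\Gamma_j)\quad(i\ne j),\qquad\|\langle\mu,\xi_i\rangle\|_4^2\le K\langle\mu,\Gamma_i\mu\rangle .$$
Suppose also that $G_{\Psi,\mu}(t)\ge1/K$. Then, with $C=C(K)$:

(i) For every perturbation $D$, and for $\varepsilon=\delta^{1/32}$, both $P(W+D\le t)$ and $Ef_\varepsilon(W-t)$ are within $C\delta$ of $G_{\Psi,\mu}(t)$.

(ii) If $\mu=0$, $\Psi'\succeq0$ and $\|\Psi'-\Psi\|_F\le K\delta$, then $|G_{\Psi',0}(t)-G_{\Psi,0}(t)|\le C\delta$.

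*Proof.* Assume that $\delta$ is small.

(i) Let $B=(B_1,\dots,B_N)$. The form $W-t$ has $b=B^\top\mu$ and $A=B^\top B-\operatorname{diag}(B_i^\top B_i)\succeq-C\delta I$. This gives (R3). Moreover,
$$r_i^2\le K\operatorname{tr}\big(\Gamma_i(\Psi+\mu\mu^\top)\big)\le C\|\Gamma_i\|_F,\qquad r_{ij}^2\le K\|\Gamma_i\|_F\|\Gamma_j\|_F .$$
These bounds give (R1) and the hypothesis of Proposition 8.

The variable $D_g=\sum_i(|B_ig_i|^2-\operatorname{tr}\Gamma_i)$ has $\|D_g\|_2\le C\delta$. The sum $W(g)+D_g$ has distribution function $G_{\Psi,\mu}$ and variance at least $2\|\Psi\|_F^2$. So (R2) follows from (F2). Now apply Proposition 6 to $W(x)-t$, then Proposition 8, and then Proposition 6(ii) to $W(g)-t$ and $D_g$.

(ii) Apply (i) to $\xi_i=N^{-1/2}\Psi^{1/2}g_i$, $i\le N$, with $N\ge\delta^{-2}$. Put $\bar g=N^{-1/2}\sum_ig_i$ and $D=\langle\bar g,\Psi'\bar g\rangle-\operatorname{tr}\Psi'-W$. This $D$ is quadratic and $\|D\|_2\le C\delta$, so it is a perturbation. ∎

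**Proof of Theorem 3.** Normalize $\|h\|_2=1$. If $h$ has finite rank, then $h(x,x')=\langle\psi(x),\psi(x')\rangle$ with $E\psi(X_1)=0$. Apply Proposition 9(i) with $\xi_i=n^{-1/2}\psi(X_i)$ and $\delta=n^{-1/2}$.

In general, as in [8], approximate $h$ in $L^4$ by $E[h\mid\mathcal A_m\otimes\mathcal A_m]$, for suitable increasing finite σ-fields $\mathcal A_m$. These kernels are degenerate, positive semidefinite and of finite rank. Both laws converge weakly as $m\to\infty$, and the bound, taken with $2\kappa$ and $\beta/2$, is uniform in large $m$. It passes to the limit at continuity points, and elsewhere by right continuity. ∎

## 5. Proof of Theorem 1

Return to the notation of Section 1, and normalize $\|\Psi\|_F=1$. Constants now depend on $\kappa$ and $\beta$. We may assume that $\delta$ is small.

### 5.1 The statistic

Put $\xi_{1,i}=Y_{1,i}/n_1$ and $\xi_{2,i}=-Y_{2,i}/n_2$, with covariances $\Gamma_{k,i}$. Then $\sum_{k,i}\|\Gamma_{k,i}\|_F^2=\delta^2$. The matrices $\Psi_k=\sum_i\Gamma_{k,i}$ satisfy $\|\Psi_k\|_F\le\sqrt{n_k}\,\delta$. With $W$ as in Section 4,
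$$T=W+D_T,\qquad D_T=\sum_k\frac1{n_k-1}\sum_{i\ne j}\langle\xi_{k,i},\xi_{k,j}\rangle,\qquad\|D_T\|_2\le C\delta .$$
Thus $D_T$ is a perturbation. Under (M′), for bounded $|\mu|$ and any perturbation $D$, Proposition 9 gives
$$P(T+D\le t)=G_{\Psi,\mu}(t)+O(\delta)\qquad\text{whenever }G_{\Psi,\mu}(t)\ge\beta. \tag{5}$$
This proves (a).

### 5.2 The randomized statistic is usually regular

Let $e_0=(1,0,0)$, $e_1=(1,(m_1-1)^{-1/2},0)$ and $e_2=(1,0,(m_2-1)^{-1/2})$. Define
$$\zeta_{k,i}=\frac{n_k}{2m_k}(\xi_{k,2i}-\xi_{k,2i-1})\otimes e_k .$$
Relabel these independent vectors by a single index $i$. Then
$$\hat T=\langle\sigma,\hat A\sigma\rangle,\qquad\hat A_{ij}=\langle\zeta_i,\zeta_j\rangle1_{i\ne j}.$$

Let $\tilde\Gamma_i=\operatorname{Cov}\zeta_i$, $c_i=\|\tilde\Gamma_i\|_F$ and $\tilde\Psi=\sum_i\tilde\Gamma_i$. Explicitly,
$$\tilde\Psi=\sum_k\Big(\frac{n_k}{2m_k}\Big)^2\big(\Psi_k-1_{\{n_k\text{ odd}\}}\Gamma_{k,n_k}\big)\otimes e_ke_k^\top .$$
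Consequently
$$\sum_ic_i^2\le C\delta^2,\qquad\|\tilde\Psi-\Psi\otimes e_0e_0^\top\|_F\le C\delta .$$
For independent copies $\zeta_j'$, expanding into four inner products and using (M) gives $\|\langle\zeta_i,\zeta_j'\rangle\|_4^2\le C\operatorname{tr}(\tilde\Gamma_i\tilde\Gamma_j)$ for all $i,j$.

Proposition 9(i) therefore applies, unconditionally, to the vectors $\sigma_i\zeta_i$, and also to $g_i\zeta_i$ with scalar standard normal $g_i$. By Proposition 9(ii), we may replace $G_{\tilde\Psi,0}$ by $G$ in its conclusion wherever $G\ge\beta/4$.

Define
$$I_i=\sum_j\hat A_{ij}^2,\qquad J_i=\Big(\sum_j\hat A_{ij}^4\Big)^{1/2},\qquad\hat\delta=\Big(\sum_iI_i^2\Big)^{1/2},\qquad\eta_i=\tilde\Psi^{1/2}\zeta_i .$$
Note that $|\eta_i|^2=\sum_jE[\langle\zeta_i,\zeta_j'\rangle^2\mid\zeta_i]$. The moment bound above gives
$$\|I_i\|_2+\big\||\eta_i|^2\big\|_2\le Cc_i,\qquad\|J_i\|_2\le Cc_i\delta,\qquad\|\hat\delta\|_2\le C\delta. \tag{6}$$

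Let $\mathcal J=[t_-,t_+]=\{t:\beta/2\le G(t)\le1-\beta/2\}$. By Chebyshev's inequality, $\mathcal J\subset[-C,C]$. Let $\mathcal G$ be the event, determined by the data, on which
$$\hat\delta\le\delta^{1/2},\qquad\tfrac12\le\|\hat A\|_F^2\le2,\qquad P_g(\langle g,\hat Ag\rangle\le t_-)\ge\beta/8,\qquad\hat A\succeq-\delta^{1/4}I .$$

**Lemma 10.** $P(\mathcal G^c)\le C\delta$.

*Proof.* *First condition.* Use (6) and Markov's inequality.

*Second condition.* We have $E\|\hat A\|_F^2=\|\tilde\Psi\|_F^2-\sum_ic_i^2=1+O(\delta)$. Deleting index $i$ changes $\|\hat A\|_F^2$ by $2I_i$. By (F3), its variance is $O(\delta^2)$.

*Third condition.* By (F2), there is a constant $c>0$ with $G(t_--c)\ge\beta/4$. Take a smooth $\psi$ with $1_{(-\infty,t_--c]}\le\psi\le1_{(-\infty,t_-]}$ and $|\psi''|\le C$. Put $\Pi=E_g\psi(\langle g,\hat Ag\rangle)$. Proposition 9 gives $E\Pi\ge\beta/4-C\delta$. Since $Eg_i=0$, Taylor's formula shows that deleting index $i$ changes $\Pi$ by at most $CI_i$. Thus $\operatorname{Var}\Pi\le C\delta^2$ by (F3).

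*Fourth condition.* Let $\Xi$ be the matrix with columns $\eta_i$, and put
$$\mathcal E_1=\hat A^2-\Xi^\top\Xi,\qquad\mathcal E_2=\Xi\hat A-\tilde\Psi\Xi .$$
The diagonal entries of $\mathcal E_1$ are $I_i-|\eta_i|^2$. For $i\ne k$,
$$(\mathcal E_1)_{ik}=\sum_{j\ne i,k}\langle\zeta_i,(\zeta_j\zeta_j^\top-\tilde\Gamma_j)\zeta_k\rangle-\langle\zeta_i,(\tilde\Gamma_i+\tilde\Gamma_k)\zeta_k\rangle .$$
The $i$th column of $\mathcal E_2$ is
$$\sum_{j\ne i}\tilde\Psi^{1/2}(\zeta_j\zeta_j^\top-\tilde\Gamma_j)\zeta_i-\tilde\Psi^{1/2}\tilde\Gamma_i\zeta_i .$$

In each display, the terms of the sum over $j$ are orthogonal in $L^2$. Summed over all indices, their second moments are at most $\sum_jE|\eta_j|^4$. The second moments of the remaining terms sum to at most $4\sum_i\operatorname{tr}(\tilde\Gamma_i^3\tilde\Psi)\le C\delta^2$. With (6), this gives
$$E\|\mathcal E_1\|_F^2+E\|\mathcal E_2\|_F^2\le C\delta^2 .$$

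Suppose that $\hat Au=-\lambda u$, with $\lambda>0$ and $|u|=1$. Then $\lambda^2\le|\Xi u|^2+\|\mathcal E_1\|_F$. Also $\mathcal E_2u=-(\lambda I+\tilde\Psi)\Xi u$, so $\lambda|\Xi u|\le\|\mathcal E_2\|_F$. Together these imply $\lambda^2\le\|\mathcal E_1\|_F+\|\mathcal E_2\|_F$. By Markov's inequality, the right side exceeds $\delta^{1/2}$ with probability at most $C\delta$. ∎

### 5.3 The randomization distribution

Take $\varepsilon=\delta^{1/32}$ and put $\tilde F(t)=E_\sigma f_\varepsilon(\hat T-t)$. On $\mathcal G$, for $t\in\mathcal J$, the form $\hat T-t$ in the signs is $(C,\delta+\hat\delta)$-regular, with $r_i^2=I_i$. Propositions 6(i) and 9 give
$$\sup_{\mathcal J}|\hat F-\tilde F|\le C(\delta+\hat\delta)\ \text{ on }\mathcal G,\qquad\sup_{\mathcal J}|E\tilde F-G|\le C\delta. \tag{7}$$
It remains to bound $M=\sup_{\mathcal J}|\tilde F-E\tilde F|$.

Write $\hat T=\hat T_i+\sigma_i\ell^i$, where $\ell^i=2\sum_j\hat A_{ij}\sigma_j$. Then $[\ell^i]^2=4I_i$ and $\{\ell^i\}=4J_i$. The function $\tilde F_i(t)=E_\sigma f_\varepsilon(\hat T_i-t)$ does not depend on $\zeta_i$, and
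$$\tilde F(t)-\tilde F_i(t)=\frac12\int_{-1}^1(1-|s|)\,E_\sigma\big[f_\varepsilon''(\hat T_i+s\ell^i-t)(\ell^i)^2\big]\,ds. \tag{8}$$

On $\mathcal G$, the form $\hat T_i+s\ell^i-t$ is within $3\delta^{1/4}$ of $\hat T-t$ in $L^2(\sigma)$. Its matrix is a principal submatrix of $\hat A$, and it has $r_j^2\le I_j$. So it is $(C,\delta^{1/2})$-regular for $t\in\mathcal J$ and $|s|\le1$. Since $\varepsilon^{-15}\delta^{1/2}\le1$, Lemma 7 bounds (8) by $C(I_i+\varepsilon^{-15}J_i)$.

The $t$-derivative of (8) obeys the same bound. To see this, use Lemma 7 with $k=3$ and the identity
$$6\rho\ell^2=(\ell+\rho)^3-(\ell-\rho)^3-2\rho^3,\qquad\ell=\ell^i,\quad\rho=[\ell^i].$$
Outside $\mathcal G$, both (8) and its derivative are at most $C\varepsilon^{-3}I_i$ in absolute value. Therefore
$$\sup_{\mathcal J}\big(|\tilde F-\tilde F_i|+|\tilde F'-\tilde F_i'|\big)\le CR_i,\qquad R_i:=I_i+\varepsilon^{-15}J_i+\varepsilon^{-3}I_i1_{\mathcal G^c}. \tag{9}$$

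By Lemma 10, $\varepsilon^{-3}P(\mathcal G^c)^{1/6}\le C$. Hölder's inequality and (6) now give
$$\|R_i\|_{3/2}\le Cc_i,\qquad\Big\|\Big(\sum_iR_i^2\Big)^{1/2}\Big\|_{3/2}\le C\delta .$$
Apply (F3) with $r=3/2$ to the terms on the right of
$$M\le|\tilde F(t_-)-E\tilde F(t_-)|+\int_{\mathcal J}|\tilde F'(t)-E\tilde F'(t)|\,dt .$$
This yields $\|M\|_{3/2}\le C\delta$. For a suitable constant $C_0$, put $D_0=C_0(\delta+\hat\delta+M)$. By (7),
$$\sup_{\mathcal J}|\hat F-G|\le D_0\ \text{ on }\mathcal G,\qquad\|D_0\|_{3/2}\le C\delta. \tag{10}$$
Together with Lemma 10, this proves (b).

Moreover, $D_0$ is a perturbation as a function of the original observations. Replacing $\tilde F$ by $\tilde F_i$, with $E\tilde F$ held fixed, changes $M$ by at most $CR_i$, by (9). Deleting index $i$ changes $\hat\delta$ by at most $(I_i^2+J_i^2)^{1/2}\le2I_i$. So $D_0$ is within $CR_i$ of a variable that does not depend on the $i$th pair. Resampling either observation of that pair thus changes $D_0$ by at most $Cc_i$ in $L^{3/2}$, and $\sum_ic_i^2\le C\delta^2$.

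### 5.4 Level and power

The law $G$ is a shifted convolution of gamma laws. It is therefore self-decomposable, and hence unimodal by Yamazato's theorem [14]. It has mean 0 and variance 2, so it puts mass at most $\beta/4$ outside $[-r,r]$, where $r=(8/\beta)^{1/2}$. If $t\in\mathcal J$ lies to the right of the mode, then
$$\beta/4\le G(r)-G(t)\le2rG'(t).$$
The argument to the left of the mode is symmetric. Thus $G'\ge\beta/(8r)$ almost everywhere on $\mathcal J$.

On $\mathcal G\cap\{D_0\le\beta/4\}$, (10) gives
$$G^{-1}(1-\alpha-2D_0)\le\hat q_\alpha\le G^{-1}(1-\alpha+D_0).$$
Hence $|\hat q_\alpha-q_\alpha|\le D:=CD_0$ outside an event of probability $O(\delta)$. It follows that
$$P(T+D\le q_\alpha)-C\delta\le P(T\le\hat q_\alpha)\le P(T-D\le q_\alpha)+C\delta. \tag{11}$$
Both $D$ and $-D$ are perturbations. For $\mu=0$, (5) and (11) prove (c).

For (d), note that $T$ and $G_{\Psi,\mu}$ both have mean $|\mu|^2$ and variance at most $C(1+|\mu|^2)$, while $|q_\alpha|\le C$. So there is a constant $K_1$ such that $|\mu|>K_1$ implies
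$$G_{\Psi,\mu}(q_\alpha)<\beta,\qquad P(T\le q_\alpha+1)\le\beta .$$
Since $P(D>1)\le C\delta$, (11) proves (d) in this case.

Now let $|\mu|\le K_1$. If $G_{\Psi,\mu}(q_\alpha)\ge\beta$, combine (11) with (5) at $t=q_\alpha$. Otherwise choose $t>q_\alpha$ with $G_{\Psi,\mu}(t)=\beta$. Then
$$P(T\le\hat q_\alpha)\le P(T-D\le t)+C\delta\le\beta+C\delta .$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Write $n=2m$, so that $m$ is even. Let $S_j$ denote a sum of $j$ independent signs, and let $N\sim\operatorname{Bin}(m,1/2)$ count the nonzero $\tilde X_{1,i}$. Given the differences $\tilde X_{1,i}$,
$$T\overset d=\frac{4S_{m-N}^2-2m}{2m(2m-1)},\qquad\hat T\overset d=\frac{S_N^2-N}{m(m-1)}.$$
Let $s$ be the conditional $(1-\alpha)$-quantile of $|S_N|$. The test rejects exactly when
$$S_{m-N}^2>t^2:=\frac m2+(s^2-N)\frac{2m-1}{2m-2}.$$

Put $\xi=(m/2-N)/\sqrt{2m}$ and $\vartheta=z\sqrt{m/2}$. By Hoeffding's inequality, we may restrict to $|\xi|\le\log m$ at a cost of $o(m^{-1/2})$. All the estimates below are uniform on that event. There,
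$$\sqrt N=\sqrt{m/2}-\xi+o(1),\qquad\sqrt{m-N}=\sqrt{m/2}+\xi+o(1).$$

The lattice Edgeworth expansion [15, Section XVI.4] gives
$$P(|S_j|>i)=2\int_{(i+1)/\sqrt j}^\infty\phi+o(j^{-1/2}), \tag{12}$$
uniformly over integers $i\ge0$ with $i\equiv j\pmod2$. Hence $s$ is the least integer of the same parity as $N$ satisfying $s+1\ge\vartheta-z\xi+o(1)$. It follows that $t^2=s^2+\xi\sqrt{2m}+O(1)$, and so $t=s+\xi/z+o(1)$.

Since $m$ is even, $S_{m-N}$ has the same parity as $s$. Rejection is therefore the event $|S_{m-N}|>s+2\lfloor(t-s)/2\rfloor$. By (12), its conditional probability is
$$\alpha-\frac{2\phi(z)}{\sqrt{m/2}}\,\Omega+o(m^{-1/2}),\qquad\Omega=(s+1-\vartheta+z\xi)+2\Big\lfloor\frac{t-s}2\Big\rfloor-2z\xi .$$
We have $|\Omega|\le C(1+|\xi|)$, so $\Omega$ is uniformly integrable.

By the local limit theorem, $\xi$ and the parity of $N$ converge jointly to $\xi_\infty\sim N(0,1/8)$ and an independent fair bit. Pass to a subsequence along which $\vartheta\to\vartheta_0$ modulo 2, and put $u=\vartheta_0-z\xi_\infty$. The means of the three terms of $\Omega$ then behave as follows:

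* the first tends to $E(\lceil u\rceil-u)+\tfrac12$, by averaging over the parity;
* the second tends to $2E\lfloor\xi_\infty/(2z)\rfloor=-1$, by symmetry;
* the third is zero.

The Fourier series of the sawtooth function now gives
$$E\Omega\longrightarrow E\big(\lceil u\rceil-u-\tfrac12\big)=\sum_{k\ge1}\frac{\sin(2\pi k\vartheta_0)}{\pi k}\,e^{-\pi^2k^2z^2/4}.$$
Every subsequence has a further subsequence of this kind. Since $\sqrt{m/2}=\sqrt n/2$, the stated expansion follows.

The series is a continuous periodic function of $\vartheta_0$ that is not identically zero. The numbers $\vartheta$ tend to infinity with increments tending to zero, so every $\vartheta_0$ is a limit point modulo 2. Hence the limit superior is positive.

Finally, $\Psi=1/n$, so $G(-1/n)=0$. On the other hand,
$$\hat F(-1/n)=P\big(S_N^2\le N-(m-1)/2\ \big|\ N\big).$$
By the local limit theorem, this is at least $cm^{-1/4}$ on the event $\{N\ge m/2+\sqrt m\}$. For large $m$, the probability of that event is bounded away from zero. ∎
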